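\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{enumerate}
\usepackage[a4paper,twoside,left=3cm,right=2.8cm,top=3.1cm,bottom=2.3cm]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{teor}{Theorem}
\renewcommand{\theteor}{\Alph{teor}}

\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\D}{\mathrm{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sa}{\mathcal{S}}

\title[How large is a complex difference body?]
{How large is a complex difference body? Rogers--Shephard inequalities in complex vector spaces}
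\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52A40; Secondary 52A20, 52A39, 52B45}
\keywords{complex difference body, Rogers--Shephard inequality, $S^1$-invariant hull, mixed volume, geominimal surface area, simplex}

\begin{document}

\begin{abstract}
The volume of the complex difference body $\D_CK$ cannot be bounded in terms of the volume of $K\subset\C^m$. We prove that a Rogers--Shephard inequality holds once $K$ is replaced by $K+iK$, and we find its optimal exponential constant, which is $\pi/2$. The proof rests on a complex version of the second inequality of Rogers and Shephard. It bounds the volume of the $S^1$-invariant hull of a convex body, is sharp in every dimension, and has totally real simplices as its only extremal bodies. We also obtain sharp bounds for tensor products with planar convex bodies. Among totally real bodies, simplices are the only maximizers of $\vol(\D_CK)$ when $C$ has at most four sides or $m=2$. For every $C$, their growth rate is given by Petty's geominimal perimeter of $C$.
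\end{abstract}

\maketitle

\section{Introduction}

For a finite dimensional real vector space $V$, let $\K(V)$ be the set of its convex bodies, that is, of its non-empty compact convex subsets. Lebesgue measure in the ambient space is written $\vol$, and $\vol_m$ stands for Lebesgue measure in $\R^m$. We regard $\C^m$ as a euclidean space with real inner product $\langle\cdot,\cdot\rangle$, and $h(K,\cdot)$ is the support function of $K$. We write $B_2$ for the unit disc in $\C$ and $\Delta_m=\conv\{0,e_1,\dots,e_m\}\subset\R^m\subset\C^m$ for the standard simplex.

Rogers and Shephard found the two basic sharp bounds for the growth of volume under central symmetrization. The first concerns the difference body $DK=K+(-K)$, the second the smallest origin-symmetric convex body containing $K$.

\begin{teor}[\cite{RS57,RS58}]\label{t:RS}
Let $K\in\K(\R^n)$ have interior points. Then
\begin{equation}\label{e:RS1}
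\vol(DK)\leq\binom{2n}{n}\vol(K),
\end{equation}
with equality exactly for simplices. If $0\in K$, then
\begin{equation}\label{e:RS2}
\vol(\conv(K\cup-K))\leq 2^n\vol(K),
\end{equation}
with equality exactly for simplices with a vertex at the origin.
\end{teor}

In a complex vector space the difference body belongs to a family of operators indexed by planar convex bodies. Let $\Sa(C,\cdot)$ be the area measure of $C\in\K(\C)$. Its total mass is the perimeter $\len(C)$.

\begin{definition}
The \emph{complex difference body} of $K\in\K(\C^m)$ with respect to $C\in\K(\C)$ is the Minkowski integral
\[
\D_CK=\int_{S^1}\alpha K\,d\Sa(C,\alpha).
\]
\end{definition}

Abardia \cite{Ab} showed that for $m\geq3$ these are all the continuous, translation invariant, $\SL(m,\C)$-covariant Minkowski valuations. Their geometry was studied by Abardia and Saor\'in G\'omez \cite{AS}, who proved $\len(C)^{2m}\vol(K)\leq\vol(\D_CK)$. They also observed that \eqref{e:RS1} has no direct counterpart. If $C$ has interior points, then $\D_CK$ has positive volume whenever $K$ lies in no complex affine hyperplane, and this can happen with $\vol(K)=0$.

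The quantity $\vol(K+iK)$ is positive for exactly the same bodies $K$, and it transforms under $\GL(m,\C)$ as $\vol(\D_CK)$ does. With this quantity on the right-hand side, a Rogers--Shephard inequality holds and its constant can be determined.

\begin{theorem}\label{t:main}
For all $C\in\K(\C)$ and $K\in\K(\C^m)$,
\[
\vol(\D_CK)\leq\Big(\frac{\pi}{2}\Big)^m\len(C)^{2m}\vol(K+iK).
\]
No number smaller than $\pi/2$ has this property for all $m$.
\end{theorem}

Behind this result is a complex version of \eqref{e:RS2}. For $A\in\K(\C)$ and $K\in\K(\C^m)$ put
\[
A\cdot K=\conv\{ax\,:\,a\in A,\ x\in K\}.
\]
Thus $B_2\cdot K$ is the smallest $S^1$-invariant convex body containing $K$.

\begin{theorem}\label{t:hull}
If $0\in K\in\K(\C^m)$, then
\[
\vol(B_2\cdot K)\leq(2\pi)^m\vol(\conv(K\cup iK)).
\]
When the right-hand side is positive, equality holds if and only if $K=\conv\{0,b_1,\dots,b_m\}$ for a complex basis $b_1,\dots,b_m$ of $\C^m$.
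\end{theorem}

The extremal bodies are \emph{totally real}: up to $\GL(m,\C)$ they lie in $\R^m$. Our remaining results concern bodies $K\subset\R^m$. For these, $\vol(K+iK)=\vol_m(K)^2$, and $A\cdot K$ is the projective tensor product of $A$ and $K$ in $\R^2\otimes\R^m$.

\begin{theorem}\label{t:tensor}
Let $A\in\K(\C)$ and $K\in\K(\R^m)$ contain the origin. Then
\begin{equation}\label{e:tensor}
\vol(A\cdot K)\leq\binom{2m}{m}^{-1}\big(2\area(A)\big)^m\vol_m(K)^2
\end{equation}
in each of the following cases:
\begin{enumerate}[i)]
\item the origin is a boundary point of $A$;
\item $A$ is a triangle or a quadrilateral;
\item $A$ is an ellipse centered at the origin.
\end{enumerate}
Equality holds if $K$ is a simplex with a vertex at the origin.
\end{theorem}

Inequality \eqref{e:RS2} is the case $A=\conv\{-1,1,i\}$.

For totally real bodies one expects the perimeter in Theorem \ref{t:main} to be replaced by an affine invariant of $C$. Let $\|\cdot\|_A$ denote the gauge function of $A$. The \emph{geominimal perimeter} of a planar convex body $C$ with interior points is
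\begin{equation}\label{e:G}
G(C)=\min_A\sqrt{\frac{\area(A)}{\pi}}\;\ell_A(C),\qquad \ell_A(C)=\int_{S^1}\|\alpha\|_A\,d\Sa(C,\alpha),
\end{equation}
where $A$ runs over the planar convex bodies with the origin in their interior. It was introduced by Petty \cite{Pe}, who showed that the minimum is attained (see also \cite[Section 10.5]{Sch}). Clearly $G(C)\leq\len(C)$.

\begin{theorem}\label{t:simplex}
For every $C\in\K(\C)$ with interior points,
\[
\lim_{m\to\infty}\left(\frac{\vol(\D_C\Delta_m)}{\vol_m(\Delta_m)^2}\right)^{1/m}=\frac{\pi}{2}\,G(C)^2.
\]
If $C$ is a triangle, a quadrilateral or an ellipse, then every $K\in\K(\R^m)$ satisfies
\begin{equation}\label{e:affine}
\vol(\D_CK)\leq\Big(\frac{\pi}{2}\Big)^mG(C)^{2m}\vol_m(K)^2.
\end{equation}
\end{theorem}

In the following cases we determine the extremal bodies in each fixed dimension.

\begin{theorem}\label{t:exact}
Let $m\geq2$, and let $C\in\K(\C)$ and $K\in\K(\R^m)$ have interior points. Assume that $C$ is a triangle or a quadrilateral, or that $m=2$. Then
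\begin{equation}\label{e:exact}
\frac{\vol(\D_CK)}{\vol_m(K)^2}\leq\frac{\vol(\D_C\Delta_m)}{\vol_m(\Delta_m)^2},
\end{equation}
with equality if and only if $K$ is a simplex.
\end{theorem}

Two instances of \eqref{e:exact} are classical. For a parallelogram, $\D_CK$ is a linear image of $DK\times DK$, and we recover \eqref{e:RS1}. For a triangle, $\D_CK$ is a linear image of the second order difference body, for which the inequality is due to Schneider \cite{Sch70}. We expect \eqref{e:affine} and \eqref{e:exact} to hold for every $C$, but we have not proved this; Remark \ref{r:open} explains where the arguments stop.

Our main tool is the logarithmic convexity of the volume of a convex hull under dilations of its parts, due to Saroglou \cite{Sa}. The new observation is that it loses nothing for simplices when the vertices of a polygon are moved alternately inwards and outwards. Theorem \ref{t:exact} uses instead the monotonicity method of Kotrbat\'y and Mouamine \cite{KM}, who recently proved Godbersen's conjecture, together with the higher order Godbersen inequality \cite{FKMW,FPS}. Further developments of that method can be found in \cite{ACO}. The body $K+iK$ was used as a symmetrization in \cite{AMO}.

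Section \ref{s:func} contains the properties of $A\cdot K$ that we need. In Section \ref{s:hull} we prove Theorem \ref{t:hull} and the inequality of Theorem \ref{t:main}, and in Section \ref{s:tensor} we prove Theorem \ref{t:tensor}. Section \ref{s:simplex} deals with the simplex and gives Theorem \ref{t:simplex} and the optimality of $\pi/2$. Theorem \ref{t:exact} is proved in Section \ref{s:mixed}.

\section{Functional properties of $A\cdot K$}\label{s:func}

For $0\in L\in\K(\R^d)$, the gauge function $\|x\|_L=\inf\{t>0:x\in tL\}$ takes values in $[0,\infty]$ and satisfies
\begin{equation}\label{e:gauge}
\int_{\R^d}e^{-\|x\|_L}\,dx=d!\,\vol(L).
\end{equation}
If $L_1,\dots,L_N$ contain the origin, the gauge of $\conv(L_1\cup\dots\cup L_N)$ at $x$ is the minimum of $\sum_j\|x_j\|_{L_j}$ over all decompositions $x=\sum_jx_j$. If $A=\conv\{a_1,\dots,a_N\}$, then $A\cdot K=\conv(a_1K\cup\dots\cup a_NK)$. For $a,b\in\C$ we write $a\wedge b=\mathrm{Im}(\overline ab)$.

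\begin{lemma}\label{l:basic}
Let $A\in\K(\C)$ and $K\in\K(\R^m)$ contain the origin.
\begin{enumerate}[i)]
\item For every real linear map $g:\C\to\C$ we have $\vol((gA)\cdot K)=|\det g|^m\vol(A\cdot K)$.
\item Equality holds in \eqref{e:tensor} if $A$ is a triangle with a vertex at the origin, and also if $K$ is a simplex with a vertex at the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ act on each coordinate of $\C^m$. This map has determinant $(\det g)^m$ and sends $ax$ to $(ga)x$ for $x\in\R^m$, which gives i).

For the first claim in ii) we may therefore take $A=\conv\{0,1,i\}$. The gauge of $A\cdot K=\conv(K\cup iK)$ at $x+iy$ is $\|x\|_K+\|y\|_K$. By \eqref{e:gauge},
\begin{equation}\label{e:free}
(2m)!\vol(\conv(K\cup iK))=\big(m!\vol_m(K)\big)^2,
\end{equation}
as required. For the second claim we may take $K=\Delta_m$, since $T\in\GL(m,\R)$ multiplies both sides of \eqref{e:tensor} by $(\det T)^2$. The gauge of $A\cdot\Delta_m$ at $z$ is $\sum_j\|z_j\|_A$, so that $(2m)!\vol(A\cdot\Delta_m)=(2\area(A))^m$.
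\end{proof}

The next lemma is a form of the dual logarithmic Brunn--Minkowski inequality of Saroglou \cite{Sa}. We include its short proof.

\begin{lemma}\label{l:logconvex}
Let $L_1,\dots,L_N\in\K(\R^d)$ contain the origin, and for $s\in\R^N$ let
\[
P(s)=\conv(e^{s_1}L_1\cup\dots\cup e^{s_N}L_N).
\]
Then $\vol(P((1-\theta)s+\theta s'))\leq\vol(P(s))^{1-\theta}\vol(P(s'))^{\theta}$ for all $s,s'\in\R^N$ and $0<\theta<1$.
\end{lemma}

\begin{proof}
By continuity we may assume that the $L_j$ are polytopes. Put $r=(1-\theta)s+\theta s'$ and assume that $\vol(P(r))>0$. Triangulate the facets of $P(r)$ which avoid the origin, using only vertices of $P(r)$. This dissects $P(r)$ into simplices $\sigma=\conv\{0,v_1,\dots,v_d\}$, and the cones spanned by these simplices have pairwise disjoint interiors.

For each vertex $v$ of $P(r)$ choose an index $j$ with $v\in e^{r_j}L_j$. Replacing every $v$ by $e^{s_j-r_j}v$ turns $\sigma$ into a simplex $\sigma(s)\subset P(s)$ which spans the same cone. Hence $\sum_\sigma\vol(\sigma(s))\leq\vol(P(s))$, and likewise for $s'$. Moreover $\vol(\sigma)=\vol(\sigma(s))^{1-\theta}\vol(\sigma(s'))^{\theta}$. Summing over $\sigma$ and applying H\"older's inequality gives the claim.
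\end{proof}

\section{Geometric inequalities for $B_2\cdot K$ and $\D_CK$}\label{s:hull}

We pass from a finite group of rotations to $S^1$ by doubling the order of the group repeatedly. Each step is sharp.

\begin{proposition}\label{p:doubling}
Let $N\geq3$ and let $L\in\K(\C^m)$ satisfy $e^{2\pi i/N}L=L$. Then
\begin{equation}\label{e:step}
\vol\big(\conv(L\cup e^{\pi i/N}L)\big)\leq\frac{\vol(L)}{\cos(\pi/N)^m}
\end{equation}
and
\begin{equation}\label{e:viete}
\vol(B_2\cdot L)\leq\left(\frac{2\pi/N}{\sin(2\pi/N)}\right)^m\vol(L).
\end{equation}
Equality holds in both if $L=A\cdot\Delta_m$ with $A$ a regular $N$-gon centered at the origin.
\end{proposition}

\begin{proof}
Averaging over an orbit shows that $0\in L$. Put $\omega=e^{\pi i/N}$ and $c=\cos(\pi/N)$. Since $c\,\omega=(1+\omega^2)/2$ and $\omega^2L=L$, convexity gives $c\,\omega L\subset L$. Multiplying by $\omega$ gives $cL\subset\omega L$. Therefore
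\[
\conv(c^{-1/2}L\cup c^{1/2}\omega L)=c^{-1/2}L,\qquad
\conv(c^{1/2}L\cup c^{-1/2}\omega L)=c^{-1/2}\omega L.
\]
Both bodies have volume $c^{-m}\vol(L)$, and Lemma \ref{l:logconvex} with $\theta=1/2$ yields \eqref{e:step}.

The body $\conv(L\cup\omega L)$ is invariant under $e^{2\pi i/(2N)}$, so \eqref{e:step} can be applied to it with $2N$ in place of $N$. Iterating, we get an increasing sequence of bodies which converges to $B_2\cdot L$. Now \eqref{e:viete} follows from Vi\`ete's formula
\[
\prod_{k\geq0}\cos\frac{\pi}{2^kN}=\frac{\sin(2\pi/N)}{2\pi/N}.
\]
The statement on equality follows from Lemma \ref{l:basic} ii) by comparing the areas of the regular $N$-gon, the regular $2N$-gon and the circumscribed disc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hull}]
Put $M=\conv(K\cup iK)$. The linear hull of $M$ is a complex subspace, so both sides vanish if $\vol(M)=0$. Assume that $\vol(M)>0$ and let $L=\conv(M\cup-M)$. Then $iL=L$ and $B_2\cdot L=B_2\cdot K$. By \eqref{e:viete} with $N=4$ and by \eqref{e:RS2},
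\[
\vol(B_2\cdot K)\leq\Big(\frac\pi2\Big)^m\vol(L)\leq(2\pi)^m\vol(M).
\]

If $K=\conv\{0,b_1,\dots,b_m\}$ for a complex basis, we may assume $K=\Delta_m$. Equality then follows from Lemma \ref{l:basic} ii) and \eqref{e:free}.

Conversely, assume equality. By Theorem \ref{t:RS}, $M=\conv\{0,v_1,\dots,v_{2m}\}$ for a real basis $v_1,\dots,v_{2m}$. Thus $L$ is a cross-polytope with vertices $\pm v_j$, and multiplication by $i$ permutes these vertices. The only vertices of $L$ lying in $M$ are the $v_j$.

Every $v_j$ is an extreme point of $M$, so it lies in $K$ or in $iK$. If $v_j\in K$, then $iv_j\in M$, so $iv_j$ is one of the $v_k$. If $v_j\in iK$, then in the same way $-iv_j\in K$ is one of the $v_k$. The two cases exclude each other, because $M$ contains no pair of opposite non-zero vectors. Hence the $v_j$ are $b_1,ib_1,\dots,b_m,ib_m$ with $b_k\in K$, and the $b_k$ form a complex basis.

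Finally, let $z=\sum_kz_kb_k\in K$. From $z\in M$ we get $\mathrm{Im}\,z_k\geq0$, and from $iz\in M$ we get $\mathrm{Im}\,z_k\leq0$. So all $z_k$ are real, and $z\in M$ means that $z\in\conv\{0,b_1,\dots,b_m\}$.
\end{proof}

Next we prove the inequality of Theorem \ref{t:main}, in a slightly stronger form.

\begin{proposition}\label{p:main}
For all $C\in\K(\C)$ and $K\in\K(\C^m)$,
\[
\vol(\D_CK)\leq\Big(\frac{\pi}{32}\Big)^m\binom{4m}{2m}\len(C)^{2m}\vol(K+iK).
\]
\end{proposition}

\begin{proof}
Let $L=D(K+iK)=K+iK+(-K)+(-iK)$, so that $iL=L$. The operator $\D_{B_2}$ is integration against arc length $d\beta$ on $S^1$. Hence $\D_{B_2}L=4\,\D_{B_2}K$ and $\D_{B_2}L\subset2\pi\,(B_2\cdot L)$. Consequently
\[
\frac1{2\pi}\int_{S^1}\beta\,\D_CK\,d\beta=\frac{\len(C)}{2\pi}\,\D_{B_2}K\subset\frac{\len(C)}{4}\,(B_2\cdot L).
\]
All the bodies $\beta\,\D_CK$ have the same volume. By the Brunn--Minkowski inequality, their Minkowski average has at least this volume. Using \eqref{e:viete} with $N=4$ we obtain
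\[
\vol(\D_CK)\leq\Big(\frac{\len(C)}{4}\Big)^{2m}\Big(\frac\pi2\Big)^m\vol(L).
\]
It remains to apply \eqref{e:RS1} to $K+iK$ in dimension $2m$.
\end{proof}

Since $\binom{4m}{2m}\leq16^m$, this gives the first assertion of Theorem \ref{t:main}.

\section{Geometric inequalities for tensor products with planar bodies}\label{s:tensor}

In this section $K\in\K(\R^m)$ is fixed and contains the origin. We may assume that $A$ and $K$ have interior points, since otherwise both sides of \eqref{e:tensor} vanish.

We begin with triangles. The argument is the one of Rogers and Shephard, in the form used by Schneider \cite{Sch70}.

\begin{lemma}\label{l:triangle}
Inequality \eqref{e:tensor} holds if $A$ is a triangle containing the origin.
\end{lemma}

\begin{proof}
By continuity, let the origin be an interior point of $A=\conv\{a_1,a_2,a_3\}$. Write $0=\sum_j\lambda_ja_j$ with $\lambda_j>0$ and $\sum_j\lambda_j=1$, so that $|a_1\wedge a_2|=2\lambda_3\area(A)$. On $(\R^m)^3$ introduce the coordinates
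\[
z=a_1x_1+a_2x_2+a_3x_3\in\C^m,\qquad p=x_3/\lambda_3\in\R^m.
\]
Then $dx_1\,dx_2\,dx_3=(2\area(A))^{-m}dz\,dp$.

Given $z$, choose $y_1,y_2,y_3\in\R^m$ with $z=\sum_ja_jy_j$ and $\|z\|_{A\cdot K}=\sum_j\|y_j\|_K$. The fibre over $z$ consists of the points $x_j=y_j+\lambda_jq$ with $q\in\R^m$. On this fibre $dq=dp$ and
\[
\sum_j\|x_j\|_K\leq\|z\|_{A\cdot K}+\|q\|_K.
\]
Integrating $\exp(-\sum_j\|x_j\|_K)$ and using \eqref{e:gauge}, we get
\[
\big(m!\vol_m(K)\big)^3\geq(2\area(A))^{-m}\,(2m)!\vol(A\cdot K)\;m!\vol_m(K),
\]
which is \eqref{e:tensor}.
\end{proof}

Other polygons will be reduced to triangles by the following deformation. Let $a_1,\dots,a_N$ be the non-zero vertices of a polygon $A\ni0$, in counterclockwise order. We assume that either the origin is a vertex, adjacent to $a_N$ and $a_1$, or the origin is an interior point and $N$ is even. In the second case indices are read modulo $N$. For $s\in\R$ put
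\[
a_j(s)=e^{(-1)^js}a_j,\qquad A(s)=\conv\{0,a_1(s),\dots,a_N(s)\},\qquad f(s)=\vol(A(s)\cdot K).
\]
By Lemma \ref{l:logconvex}, $\log f$ is a convex function on $\R$.

The products $a_j(s)\wedge a_{j+1}(s)$ do not depend on $s$. So the union of the triangles $\conv\{0,a_j(s),a_{j+1}(s)\}$ has constant area. This union is convex, and hence equal to $A(s)$, precisely when
\begin{equation}\label{e:tau}
\tau_j(s):=a_{j-1}\wedge a_j+a_j\wedge a_{j+1}-e^{2(-1)^{j+1}s}\,a_{j-1}\wedge a_{j+1}\geq0
\end{equation}
for every $j$ such that both $a_{j-1}$ and $a_{j+1}$ are defined. These conditions define a closed interval $I$ with $0$ in its interior, and
\[
\area(A(s))=\area(A)\qquad\text{for } s\in I.
\]
At a finite endpoint of $I$ some $\tau_j$ vanishes. Then $a_j(s)$ lies on the segment joining its neighbours, so $A(s)$ has fewer vertices than $A$.

\begin{proof}[Proof of Theorem \ref{t:tensor}]
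The statement on equality is contained in Lemma \ref{l:basic}.

i) The body $A$ is a limit of polygons $\conv(\{0\}\cup P)$, where $P$ is a finite set of interior points of $A$. These polygons have a vertex at the origin. So we may assume that $A$ is such a polygon, and we use induction on $N$. The case $N=2$ is Lemma \ref{l:basic} ii).

Let $N\geq3$. The $a_j$ lie in an open half-plane bounded by a line through the origin, so $a_{j-1}\wedge a_{j+1}>0$ for $2\leq j\leq N-1$. Condition \eqref{e:tau} for $j=2$ shows that $I$ has a finite left endpoint $s_-$.

If $N\geq4$, the condition for $j=3$ gives a finite right endpoint $s_+$. Then $f(0)\leq\max\{f(s_-),f(s_+)\}$, and we conclude by applying the induction hypothesis to $A(s_-)$ and $A(s_+)$.

If $N=3$, let $g_s$ be the real linear map with $g_s(a_2)=e^{-s}a_2$ and $g_s(ia_2)=e^{s}ia_2$. It has determinant one, and the points $g_s(a_j(s))$ stay bounded for $s\geq0$. By Lemma \ref{l:basic} i), $f$ is bounded on $[0,\infty)$. A convex function on $\R$ which is bounded above on $[0,\infty)$ is non-increasing. Hence $f(0)\leq f(s_-)$, and $A(s_-)$ is a triangle with a vertex at the origin and the same area as $A$.

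ii) Triangles are covered by Lemma \ref{l:triangle}. Let $A$ be a quadrilateral. By continuity we may assume that the origin is an interior point and that $a_1\wedge a_3$ and $a_2\wedge a_4$ are non-zero. Then $a_{j-1}\wedge a_{j+1}>0$ for one even and for one odd index $j$. So $I=[s_-,s_+]$ is bounded, and $A(s_-)$ and $A(s_+)$ are triangles containing the origin, with the same area as $A$. The claim follows from $f(0)\leq\max\{f(s_-),f(s_+)\}$ and Lemma \ref{l:triangle}.

iii) By Lemma \ref{l:basic} i) we may take $A=B_2$. This case follows from Theorem \ref{t:hull} and \eqref{e:free}.
\end{proof}

\section{The complex difference body of a simplex. Optimality of the constant}\label{s:simplex}

Throughout this section $C$ has interior points, $A$ is a body for which the minimum in \eqref{e:G} is attained, and $\ell=\ell_A(C)$. Thus
\begin{equation}\label{e:opt}
\area(A)\,\ell^2=\pi\,G(C)^2.
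\end{equation}

\begin{lemma}\label{l:upper}
If \eqref{e:tensor} holds for this $A$ and a body $0\in K\in\K(\R^m)$, then
\[
\vol(\D_CK)\leq\binom{2m}{m}^{-1}\big(2\pi G(C)^2\big)^m\vol_m(K)^2.
\]
\end{lemma}

\begin{proof}
For $\alpha\in S^1$ we have $\alpha K\subset\|\alpha\|_A\,(A\cdot K)$. Integration gives $\D_CK\subset\ell\,(A\cdot K)$. Now use \eqref{e:tensor} and \eqref{e:opt}.
\end{proof}

For the simplex this inclusion loses nothing on the exponential scale, as we show next.

\begin{proposition}\label{p:lower}
We have
\[
\liminf_{m\to\infty}\big((m!)^2\vol(\D_C\Delta_m)\big)^{1/m}\geq\frac\pi2\,G(C)^2.
\]
\end{proposition}

\begin{proof}
Let $\mathcal M$ be the set of all $M\in\K(\C)$ with $0\in M$ and $\int h(M,\alpha)\,d\Sa(C,\alpha)=1$. Since $C$ has interior points, there is $c>0$ such that
\[
\int_{S^1}\max\{0,\langle x,\alpha\rangle\}\,d\Sa(C,\alpha)\geq c|x|\qquad\text{for all }x\in\C.
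\]
Hence $\mathcal M$ is compact, and every $M\neq\{0\}$ containing the origin has a dilate in $\mathcal M$.

We first give a criterion for a point to lie in $\D_C\Delta_m$. For $\xi\in\C^m$ let $M_\xi=\conv\{0,\xi_1,\dots,\xi_m\}\subset\C$. Then $h(\alpha\Delta_m,\xi)=h(M_\xi,\alpha)$, and $\langle z,\xi\rangle\leq\sum_jh(M_\xi,z_j)$ for all $z\in\C^m$. Therefore, for $t>0$,
\begin{equation}\label{e:criterion}
\sum_{j=1}^mh(M,z_j)\leq t\ \text{ for all }M\in\mathcal M\quad\Longrightarrow\quad z\in t\,\D_C\Delta_m.
\end{equation}

Let $Z$ be a random point of $\C$ with density $e^{-\|z\|_A}/(2\area(A))$. Then $\E\|Z\|_A=2$. For $M\in\mathcal M$ and $t\geq0$, the function $\|\cdot\|_A+t\,h(M,\cdot)$ is the gauge of a convex body $A_t$ with the origin in its interior. We have $\ell_{A_t}(C)=\ell+t$ and, by \eqref{e:gauge}, $\area(A_t)=\area(A)\,\E e^{-th(M,Z)}$. The product $\area(A_t)\ell_{A_t}(C)^2$ is minimal at $t=0$. Taking the right derivative of its logarithm gives
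\begin{equation}\label{e:first}
\E\,h(M,Z)\leq\frac2\ell\qquad\text{for all }M\in\mathcal M.
\end{equation}

Fix $\varepsilon>0$, and let $E_m$ be the set of all $z\in\C^m$ with
\[
\sum_{j=1}^m\|z_j\|_A\geq(2-\varepsilon)m
\qquad\text{and}\qquad
\sum_{j=1}^mh(M,z_j)\leq\frac{(2+\varepsilon)m}{\ell}\ \text{ for all }M\in\mathcal M.
\]
Let $Z_1,Z_2,\dots$ be independent copies of $Z$. If $M$ and $M'$ have Hausdorff distance at most $\delta$, then $|h(M,z)-h(M',z)|\leq\delta|z|$. Choose a finite $\delta$-net of $\mathcal M$ with $\delta$ small enough. Apply the law of large numbers to $\|Z_j\|_A$, to $|Z_j|$, and to $h(M',Z_j)$ for $M'$ in the net. By \eqref{e:first}, it shows that $(Z_1,\dots,Z_m)\in E_m$ with probability at least $1/2$ for all large $m$.

On $E_m$ the density of this random vector is at most $(2\area(A))^{-m}e^{-(2-\varepsilon)m}$. Hence
\[
\vol(E_m)\geq\tfrac12\,(2\area(A))^me^{(2-\varepsilon)m}.
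\]
By \eqref{e:criterion}, $E_m\subset\frac{(2+\varepsilon)m}{\ell}\D_C\Delta_m$. Together with $m!\geq(m/e)^m$, this yields
\[
(m!)^2\vol(\D_C\Delta_m)\geq\frac12\left(\frac{2\area(A)\,\ell^2\,e^{-\varepsilon}}{(2+\varepsilon)^2}\right)^m.
\]
Take $m$-th roots, let $m\to\infty$ and then $\varepsilon\to0$, and use \eqref{e:opt}.
\end{proof}

For the disc, Jensen's inequality gives
\[
\area(A')=\frac12\int_{S^1}\|\alpha\|_{A'}^{-2}\,d\alpha\geq\pi\left(\frac{\ell_{A'}(B_2)}{2\pi}\right)^{-2}
\]
for every admissible $A'$, with equality for $A'=B_2$. Thus $B_2$ is a minimizer for $C=B_2$, and
\begin{equation}\label{e:Gdisc}
G(B_2)=2\pi=\len(B_2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:simplex}]
By Lemma \ref{l:basic} ii), Lemma \ref{l:upper} applies to $K=\Delta_m$ for every $C$. Since $\binom{2m}{m}^{1/m}\to4$ and $\vol_m(\Delta_m)=1/m!$, the limit follows from that lemma and Proposition \ref{p:lower}.

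Let $C$ be a polygon with outer unit normals $\alpha_1,\dots,\alpha_N$, where $N\leq4$. Replacing $A$ by the convex hull of the points $\alpha_j/\|\alpha_j\|_A$ keeps the origin in the interior, leaves $\ell_A(C)$ unchanged, and does not increase the area. So we may take $A$ to be a triangle or a quadrilateral.

Let now $C$ be an ellipse. For invertible real linear $g$ we have $\ell_{g^{-T}A'}(gB_2)=|\det g|\,\ell_{A'}(B_2)$. So we may take $A$ to be an ellipse centered at the origin.

In both cases Theorem \ref{t:tensor} shows that Lemma \ref{l:upper} applies to all convex bodies containing the origin, in all dimensions. As $\D_C$ is translation invariant, we may assume $0\in K$. Apply the lemma to the cartesian power $K^r\subset\R^{mr}$, for which $\D_C(K^r)=(\D_CK)^r$. Taking $r$-th roots and letting $r\to\infty$ gives \eqref{e:affine}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
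The inequality follows from Proposition \ref{p:main}. For optimality take $C=B_2$ and $K=\Delta_m$. Then $\vol(K+iK)=(m!)^{-2}$, and Proposition \ref{p:lower} together with \eqref{e:Gdisc} shows that the constant is at least $\pi/2$.
\end{proof}

\begin{remark}
Given $z\in\C^m$, put $z_0=-\sum_jz_j$. Let $P_z$ be the convex polygon whose area measure is the sum of the masses $|z_j|$ placed at $z_j/|z_j|$, over the non-zero $z_j$ with $0\leq j\leq m$. The computation leading to \eqref{e:criterion} shows that $z\in\D_C\Delta_m$ if and only if the mixed areas satisfy $V(P_z,M)\leq V(C,M)$ for all $M\in\K(\C)$. By the containment theorem of \cite{Lu}, this means that a translate of $P_z$ lies in $C$. So $\vol(\D_C\Delta_m)$ measures the convex polygons that fit into $C$. In this sense the limit in Theorem \ref{t:simplex} is a relative of B\'ar\'any's theorem \cite{Ba} on random points in convex position.
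\end{remark}

\section{Mixed volumes of rotations of $K$ and related questions}\label{s:mixed}

For $K\in\K(\R^m)$ with interior points and $u_1,\dots,u_{2m}\in\C$, put
\[
\Psi_K(u_1,\dots,u_{2m})=\frac{V(u_1K,\dots,u_{2m}K)}{\vol_m(K)^2},
\]
where $V$ is the mixed volume in $\C^m$. The notation $u[k]$ means that the argument $u$ is repeated $k$ times. The function $\Psi_K$ is continuous and positively homogeneous in each argument. It is multiplied by $|\det g|^m$ when a real linear map $g$ is applied to all arguments, and it does not change under invertible affine maps of $K$. It vanishes if some argument occurs more than $m$ times. By multilinearity,
\begin{equation}\label{e:expand}
\frac{\vol(\D_CK)}{\vol_m(K)^2}=\int_{S^1}\cdots\int_{S^1}\Psi_K(\alpha_1,\dots,\alpha_{2m})\,d\Sa(C,\alpha_1)\cdots d\Sa(C,\alpha_{2m}).
\end{equation}

We use the following case of the higher order Godbersen inequality, which was conjectured by Schneider \cite{Sch00}.

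\begin{teor}[\cite{FKMW,FPS}]\label{t:godbersen}
Let $K\in\K(\R^m)$ have interior points and let $k_0+k_1+k_2=2m$. Then
\[
\Psi_K\big((-1-i)[k_0],1[k_1],i[k_2]\big)\leq\Psi_{\Delta_m}\big((-1-i)[k_0],1[k_1],i[k_2]\big).
\]
Moreover, for $m\geq2$ we have $V(K[m-1],-K)\leq m\vol_m(K)$, with equality exactly for simplices.
\end{teor}

The last assertion is classical. The next lemma tells us when one argument can be split between two others without loss for the simplex.

\begin{lemma}\label{l:split}
Let $u,v\in\C$ be linearly independent over $\R$, and let $w=\lambda u+\mu v$ with $\lambda,\mu\geq0$. Let $\mathcal U$ be a list of $2m-1$ complex numbers in which $u$ occurs $p$ times and $v$ occurs $q$ times. Then
\[
\Psi_K(w,\mathcal U)\leq\lambda\Psi_K(u,\mathcal U)+\mu\Psi_K(v,\mathcal U),
\]
with equality if $K=\Delta_m$ and $p+q\geq m$.
\end{lemma}

\begin{proof}
The inequality follows from $wK\subset\lambda uK+\mu vK$ and the monotonicity of mixed volumes.

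Let $K=\Delta_m$. The mixed area measure of the polytopes $u'\Delta_m$, $u'\in\mathcal U$, is finitely supported. Its mass at a unit vector $\xi$ is the $(2m-1)$-dimensional mixed volume of the faces of these polytopes with outer normal $\xi$ (see \cite[Section 5.1]{Sch}). Suppose that this mass is positive. Let $F_u$ and $F_v$ be the faces of $\Delta_m$ on which $x\mapsto\langle ux,\xi\rangle$ and $x\mapsto\langle vx,\xi\rangle$ are maximal. Then $\dim F_u\geq p$ and $\dim F_v\geq q$.

The numbers of vertices of $F_u$ and $F_v$ thus add up to at least $m+2$, so the two faces share a vertex $x$. It follows that
\[
h(w\Delta_m,\xi)\geq\langle wx,\xi\rangle=\lambda h(u\Delta_m,\xi)+\mu h(v\Delta_m,\xi).
\]
Integrating against the mixed area measure gives the reverse inequality.
\end{proof}

\begin{proposition}\label{p:four}
If $u_1,\dots,u_{2m}$ take at most four distinct values, then
\[
\Psi_K(u_1,\dots,u_{2m})\leq\Psi_{\Delta_m}(u_1,\dots,u_{2m}).
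\]
\end{proposition}

\begin{proof}
Let $w_1,\dots,w_N$ be the distinct values and $k_1,\dots,k_N$ their multiplicities. By continuity we may assume that the $w_j$ are pairwise linearly independent over $\R$. We may also assume that all $k_j\leq m$, so that $N\geq2$.

If $N=2$, then $k_1=k_2=m$ and $\Psi_K=\binom{2m}{m}^{-1}|w_1\wedge w_2|^m$ does not depend on $K$.

Let $N=3$. If the $w_j$ positively span $\C$, then positive rescalings and a real linear map take them to $-1-i$, $1$ and $i$, and Theorem \ref{t:godbersen} applies. Otherwise one of them, say $w_2$, is a positive combination of the other two, and $k_1+k_3=2m-k_2\geq m$. We apply Lemma \ref{l:split} to each occurrence of $w_2$ in turn. The number of occurrences of $w_1$ and $w_3$ only grows in this process, so every step is an equality for $\Delta_m$. We are left with the case $N=2$.

Let $N=4$, with the $w_j$ in cyclic order around the origin. Since $\sum_jk_j=2m$, we may assume that $k_1+k_3\geq m$. One of $w_2$ and $w_4$ lies in the angle smaller than $\pi$ between $w_1$ and $w_3$. Splitting all its occurrences by Lemma \ref{l:split} is again an equality for $\Delta_m$, and it leaves at most three values.
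\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exact}]
Let $\Sigma$ be the support of $\Sa(C,\cdot)$. Under either hypothesis, every list in $\Sigma^{2m}$ takes at most four values. So \eqref{e:exact} follows from \eqref{e:expand} and Proposition \ref{p:four}. Equality holds for all simplices by affine invariance.

Assume that equality holds. The function $\Psi_{\Delta_m}-\Psi_K$ is continuous and non-negative on $\Sigma^{2m}$ and has integral zero, so it vanishes on $\Sigma^{2m}$. Fix $\alpha_1\in\Sigma$. The measure $\Sa(C,\cdot)$ has its centroid at the origin and is not concentrated on a line. Hence there are $\alpha_2,\alpha_3\in\Sigma$ strictly on opposite sides of $\R\alpha_1$. The projection formula for mixed volumes \cite[Theorem 5.3.1]{Sch}, applied to the subspace $\alpha_1\R^m$, gives
\[
\binom{2m}{m}\Psi_K(\alpha_1[m],\alpha_2[m-1],\alpha_3)=|\alpha_1\wedge\alpha_2|^{m-1}\,|\alpha_1\wedge\alpha_3|\,\frac{V(K[m-1],-K)}{\vol_m(K)}.
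\]
Comparing with the same formula for $\Delta_m$, we get $V(K[m-1],-K)=m\vol_m(K)$. By Theorem \ref{t:godbersen}, $K$ is a simplex.
\end{proof}

\begin{remark}\label{r:open}
We conjecture that \eqref{e:tensor} holds for every planar convex body $A$ containing the origin. By the proof of Theorem \ref{t:simplex}, this would give \eqref{e:affine} for every $C$. The first case not covered by our method is a pentagon with the origin in its interior, because the alternating deformation of Section \ref{s:tensor} is not available for an odd cycle of vertices. Similarly, the proof of Proposition \ref{p:four} does not extend to five values of multiplicity $2m/5$ each, since no two of these multiplicities add up to $m$. In particular, for $C=B_2$ and $m\geq3$ we have shown that simplices are extremal on the exponential scale, but not that they are extremal in each fixed dimension.
\end{remark}

\end{document}
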